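\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\vph}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spn}{span}

\title[A maximal extension of the modified KdV hierarchy]{The centralizer
and a maximal commutative extension of the modified Korteweg--de Vries
hierarchy of the Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
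\subjclass[2020]{35Q53, 37K06, 37K10}

\begin{document}

\begin{abstract}
The Toda equations $u_{xy}=\exp(Ku)$ with a nondegenerate symmetrizable
$(r\times r)$-matrix $K$ carry a commutative hierarchy $\gA$ of analogs of
the potential modified Korteweg--de Vries equation. It has one series of
Hamiltonians, whatever $r$ is. Suppose that its dispersion coefficient is
nonzero, as it is for all Cartan matrices. We extend $\gA$ to a hierarchy
with $r$ explicit series of local Hamiltonians and prove that the extension
is maximal commutative among all local evolutionary fields. All local
symmetries and conservation laws of the third-order flow are found. Among
the everywhere smooth symmetries of the Toda equations in one
characteristic direction, $\gA$ is shown to be maximal already. For the root
system $A_2$, it acquires a second infinite series of Noether symmetries
once fractional powers of the cubic integral are allowed.
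\end{abstract}

\maketitle

\noindent
The Toda equations associated with semisimple Lie algebras are exactly
integrable (\cite{LS}), and their Noether symmetries include the modified
Drinfel'd--Sokolov hierarchies (\cite{DS,KL}). A different hierarchy $\gA$
was constructed by A.~V.~Kiselev (\cite{K1}, see also \cite{KO,K2}). It
exists for every nondegenerate symmetrizable matrix $K$, and its
Hamiltonians are the Korteweg--de Vries (KdV) Hamiltonians evaluated on the
energy--momentum component $T$.

These Hamiltonians depend on the $r$ unknown functions only through $T$, so
one may ask what else commutes with $\gA$. The paper \cite{K1} gives lists
of symmetries and conservation laws of low order for $r=2$. Scalar--vector
systems that reduce to a triangular form over the KdV equation also occur in
the classification of T.~Tsuchida and T.~Wolf (\cite{TW}), which is based on
the existence of one higher symmetry. We know of no description of the
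centralizer of $\gA$ in all orders, and of no maximal commutative algebra
that contains $\gA$ for $r\geq2$. Both are given below.

Some of our tools are borrowed. Taking one of the fields as the independent
variable, in order to obtain functionals that commute with the Virasoro
generators, is a device of string theory (\cite{DDF}). Building a
commutative family along a chain of subsystems is the Gelfand--Tsetlin
method (\cite{GS}). Each of our additional series, taken alone, consists of
densities of Harry Dym type for an energy-dependent Schr\"odinger operator,
as in the work of M.~Antonowicz and A.~P.~Fordy (\cite{AF}).

\specialsection*{\textbf{Introduction}}
In Chapter~1 we find the symmetries and conservation laws of the
third-order flow in $\gA$. Chapter~2 contains the extension of $\gA$ and the
proof of its maximality. In Chapter~3 we return to the Toda equations.

\subsection*{Basic definitions and notation}
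Let $K=\|k_{ij}\|$ be a real nondegenerate matrix such that
$\kappa=\|a_ik_{ij}\|$ is symmetric for some $a_i\neq0$. On $V=\R^r$ put
\[
(\xi,\eta)={}^t\xi\,\kappa\,\eta,\qquad
\Delta=K^{-1}\cdot{}^t(1,\ldots,1),\qquad \beta=(\Delta,\Delta).
\]
For a Cartan matrix the form is positive definite, so $\beta>0$.
\emph{We assume $\beta\neq0$ everywhere except in
Proposition~\ref{BiHam}.}

Let $D$ be the total $x$-derivative. An integer subscript of the letters
$u,v,w,z,T$ is the order of a derivative: $u_k=D^ku$. A \emph{differential
function} is a germ, at an arbitrary fixed point of the jet space, of a
smooth function of $t$, $x$, and finitely many $u_k$. Thus logarithms and
denominators are admitted wherever they are smooth. A \emph{field} $\vph$ is
a $V$-valued differential function. We denote its evolutionary derivation by
$X_\vph$ and put $[\vph,\psi]=X_\vph\psi-X_\psi\vph$. Set
\begin{gather*}
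T=\tfrac12(u_1,u_1)-(\Delta,u_2),\qquad
\square(g)=g\,u_1+\Delta\,Dg,\\
\square^*\xi=(u_1,\xi)-(\Delta,D\xi).
\end{gather*}
Then $X_\vph T=\ell_T\vph$, where $\ell_T=\square^*\circ D$, and
\[
\ell_T\circ\square=B=-\beta D^3+2TD+T_1 .
\]
The fields $\square(g)$ with $g=g(x)$ are the conformal symmetries of the
Toda equations.

For a density $h(x,u_1,u_2,\ldots)$ put
$\nabla h=\kappa^{-1}\,\delta h/\delta u_1$. This is the Hamiltonian field
of $h$ for the bracket $\{f,h\}=\int(\nabla f,D\nabla h)\,dx$, and
$\nabla\{f,h\}=[\nabla h,\nabla f]$. If $h$ depends on $u$ through $T$, then
$\nabla h=\square(\bE_Th)$, where $\bE$ is the Euler operator.

Let $h_0=T$, $h_1=\frac12T^2$, $h_2=\frac12(\beta T_1^2+T^3)$, \dots\ be the
KdV densities. Their gradients $g_k=\bE_Th_k$ satisfy $g_0=1$ and
$Dg_{k+1}=Bg_k$. By \cite{K1}, the fields
\[
\vph_k=\square(g_k)=\nabla h_k,\qquad k\geq0,
\]
are commuting Noether symmetries of the Toda equations. Their span is
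$\gA$. We have $\vph_0=u_1$, and the next flow is
\begin{equation}\label{mKdV}
u_t=\vph_1=Tu_1+\Delta T_1 .
\end{equation}
It implies the KdV equation $T_t=-\beta T_3+3TT_1$, whose linearization is
\begin{equation}\label{lin}
D_t\tau=-\beta D^3\tau+3D(T\tau).
\end{equation}
We use the classical description of the symmetries of the KdV equation. Its
proof is a local computation and applies to germs.

\begin{prop}[{\cite{MS}, \cite[Ch.~4]{Book}}]\label{KdVSym}
Every solution $\tau(t,x,T,\ldots,T_N)$ of Eq.~\eqref{lin} is a linear
combination, with constant coefficients, of the functions $Bg_k$,
$B(x+3tT)$, and $1+3tT_1$.
\end{prop}

Finally, write $u=z\Delta+v$ with $v\perp\Delta$, and put $\cD=e^{-z}D$. In
these variables
\[
T=\beta\bigl(\tfrac12z_1^2-z_2\bigr)+\tfrac12(v_1,v_1),\qquad
z_t=Tz_1+T_1,\qquad v_t=Tv_1 .
\]

\subsection*{Main results}
Denote by $\gI$ the space of fields $a\Delta+b$, $b\perp\Delta$, such that
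$a$ and $b$ are functions of $v,\cD v,\cD^2v,\ldots$ and
\begin{equation}\label{constraint}
\beta\,\cD^2a=(\cD v,\cD b).
\end{equation}
The general solution of Eq.~\eqref{constraint} is given in
Remark~\ref{Solve}.

\begin{theor}\label{ThSym}
Let $r\geq2$.
\begin{enumerate}
\item The algebra of local symmetries of Eq.~\eqref{mKdV} is
\[
\gA\oplus\R\,\square(x+3tT)\oplus\gI ,
\]
and $[\gA,\gI]=0$. The centralizer of $\vph_1$, and of the whole of $\gA$,
among the $t$-independent fields is $\gA\oplus\gI$.
\item Up to total derivatives, the conserved densities of
Eq.~\eqref{mKdV} are the linear combinations of $h_k$, of
$xT+\frac32tT^2$, and of $e^zF(v,\cD v,\ldots,\cD^Nv)$ with arbitrary $F$.
\end{enumerate}
\end{theor}

Choose an orthogonal basis $\Delta,e_2,\ldots,e_r$ of $V$ with
$(e_j,e_j)=\epsilon_j=\pm1$, write $v=\sum v^je_j$, and work in the domain
where all $v^j_1>0$. For $2\leq j\leq r$ and $k\geq0$ put
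\begin{align*}
T^{(j-1)}&=\beta\bigl(\tfrac12z_1^2-z_2\bigr)
 +\tfrac12\sum\nolimits_{1<i<j}\epsilon_i(v^i_1)^2,\\
S^j&=\bigl(T^{(j-1)}+\beta\{v^j,x\}\bigr)\big/(v^j_1)^2,\qquad
D_j=(v^j_1)^{-1}D,\\
H^j_k&=v^j_1\cdot h_k(S^j,D_jS^j,D_j^2S^j,\ldots).
\end{align*}
Here $\{w,x\}=w_3/w_1-\frac32(w_2/w_1)^2$ is the Schwarzian derivative.
Regard the vectors of $V$ as constant fields and define
\[
\gC=V+\spn\{\nabla H^j_k\},\qquad \hat\gA=\gA+\gC .
\]
The next statement is the principal result of the paper.

\begin{theor}\label{ThMax}
Let $r\geq1$.
\begin{enumerate}
\item The $r$ series of Hamiltonians $h_k,H^2_k,\ldots,H^r_k$ are in
involution. Their fields, together with a basis of $V$, are linearly
independent and commute.
\item If a field $\vph(x,u,\ldots,u_N)$ commutes with $V$ and with the $r+1$
fields $\vph_0,\vph_1,\nabla H^2_0,\ldots,\nabla H^r_0$, then
$\vph\in\hat\gA$. In particular, $\hat\gA$ is a maximal commutative
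subalgebra of the Lie algebra of all $t$-independent fields.
\end{enumerate}
\end{theor}

The fields $\nabla H^j_k$ need not be symmetries of the Toda equations. For
those symmetries we have the following.

\begin{theor}\label{ThToda}
\begin{enumerate}
\item Let $r\geq2$, and let $\vph(x,u_1,\ldots,u_N)$ be a symmetry of the
Toda equations that is smooth for all values of its arguments. If
$[\vph,\vph_1]=0$, then $\vph\in\gA$.
\item Let $K$ be the Cartan matrix of type $A_2$. Define the cubic integral
$W$ by
\[
L=(D-u^2_1)(D+u^2_1-u^1_1)(D+u^1_1)=C+W,\qquad C=D^3-TD-\tfrac12T_1 .
\]
In the domain $W>0$ put $G_k=\res\,(W^{-1}C)^{k/3}$ for
$k=-1,1,5,7,11,\ldots$, that is, for $k\geq-1$ prime to $6$. Then the fields
$\nabla G_k$ are Noether symmetries of the Toda equations and are linearly
independent modulo $\gA$. They commute with each other, with $\gA$, and with
all $\square(g(x))$.
\end{enumerate}
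\end{theor}

In Sec.~\ref{SecBiHam} we also check that $\gA$ is bi-Hamiltonian for every
$K$. It was conjectured in \cite{K1} that this happens only for the Cartan
matrices.

\specialsection*{\textbf{Chapter~1.} Symmetries and conservation laws of the
third-order flow}
This chapter is devoted to Theorem~\ref{ThSym}. We show that any symmetry of
Eq.~\eqref{mKdV} projects to a symmetry of the KdV equation, and we identify
the kernel of the projection. Chapters~1 and~2 use only the space $V$, its
form, and the vector $\Delta$.

\section{Invariants of the conformal symmetries}
For a differential function $g$ put $Y_g=X_{\square(g)}-gD$. Then
\begin{gather}
Y_gx=-g,\qquad Y_gu=\Delta\,Dg,\qquad [Y_g,D]=(Dg)\,D,\label{Y}\\
[\psi,\square(g)]=\square(X_\psi g)-Y_g\psi .\label{comm}
\end{gather}
On Eq.~\eqref{mKdV} we have $D_t-TD=\dd/\dd t+Y_T$.

\begin{define}
A $t$-independent function $f$ is an \emph{invariant} if $Y_gf=0$ for all
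$g=g(x)$.
\end{define}

The expression $Y_gf$ is a linear differential operator applied to $g$.
Hence an invariant is annihilated by $Y_g$ for every differential function
$g$. By \eqref{Y}, we have $Y_gv=0$ and $[Y_g,\cD]=0$, so all $\cD^kv$ are
invariants.

\begin{lemma}\label{Transport}
Use the coordinates $t$, $x$, $z_k$, $\cD^kv$ \textup{(}$k\geq0$\textup{)}.
Suppose $(D_t-TD)\,a=f$, where $f$ does not depend on $z_3,z_4,\ldots$ Then
$a$ depends on none of the $z_k$, and
\[
\dd a/\dd t-T\,\dd a/\dd x=f .
\]
The kernel of $D_t-TD$, the set of invariants, and the set of functions of
$v,\cD v,\ldots$ coincide.
\end{lemma}

\begin{proof}
The derivation $D_t-TD$ maps $t$ to $1$, $x$ to $-T$, and $\cD^kv$ to $0$.
It maps $z_k$ to $-\beta z_{k+3}$ plus terms of lower order in $z$. If $z_N$
is the highest derivative of $z$ in $a$, then the coefficient of $z_{N+3}$
in the equation is $-\beta\,\dd a/\dd z_N$, and it must vanish. This proves
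the first claim. For $f=0$, the coefficient of $z_2$ gives $\dd a/\dd x=0$,
and then $\dd a/\dd t=0$. So the kernel consists of functions of the
$\cD^kv$. These are invariants, and invariants belong to the kernel.
\end{proof}

A direct calculation gives
\[
\ell_T(a\Delta+b)=e^{2z}\bigl((\cD v,\cD b)-\beta\cD^2a\bigr).
\]
Thus $\gI$ consists of the fields $\psi$ with invariant components and
$\ell_T\psi=0$. By \eqref{comm}, these are the fields that preserve $T$ and
commute with all $\square(g(x))$. Therefore $\gI$ is a Lie algebra, it
contains $V$, and $[\gI,\gA]=0$, again by \eqref{comm}.

\begin{lemma}\label{HamInv}
Let $h=h(u_1,u_2,\ldots)$. Suppose that $X_{\square(g)}h$ is the total
derivative of an expression linear in $g=g(x)$ and its derivatives. Then
$\nabla h\in\gI$.
\end{lemma}

\begin{proof}
For compactly supported $g$ we have
\[
0=\int(\nabla h,D\,\square(g))\,dx=-\int g\,\ell_T(\nabla h)\,dx,
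\]
whence $\ell_T\nabla h=0$. Moreover, $\{h,gT\}=0$, so that
$[\square(g),\nabla h]=0$.
\end{proof}

\section{The symmetry algebra}
\begin{lemma}\label{Project}
Let $r\geq2$. Any differential function $\tau$ that satisfies
Eq.~\eqref{lin} by virtue of Eq.~\eqref{mKdV} depends only on
$t,x,T,T_1,\ldots$
\end{lemma}

\begin{proof}
Now use the coordinates $t$, $x$, $z$, $z_1$, $T_k$, $v_k$ ($k\geq0$), in
which
\[
Dz_1=\tfrac12z_1^2+\beta^{-1}\bigl(\tfrac12(v_1,v_1)-T\bigr).
\]
By the order of a function we mean its order in $v$. The functions $D_tT_k$
and $D_tz$ do not involve $v$, the order of $D_tz_1$ is at most $1$, and the
order of $D_tv_k$ is at most $k+1$. If a function has order $m\geq1$, then
its total derivative has order exactly $m+1$.

Suppose $\tau$ has order $m\geq1$. Then $D^3\tau$ has order $m+3$, whereas
the other terms of Eq.~\eqref{lin} have order at most $m+1$. This is
impossible, so $\tau$ does not depend on $v_1,v_2,\ldots$ By
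Eq.~\eqref{lin}, the order of $D^3\tau$ is now at most $1$. Hence neither
$D\tau$ nor $D^2\tau$ depends on $v_1$.

For $D\tau$ this means
\[
\frac{\dd\tau}{\dd v}+\frac1\beta\,\frac{\dd\tau}{\dd z_1}\,(v_1,\cdot\,)=0 .
\]
The form is nondegenerate on $\Delta^\perp\neq0$, so
$\dd\tau/\dd z_1=0$ and $\dd\tau/\dd v=0$. After that, the only term of
$D^2\tau$ that involves $v_1$ is $(2\beta)^{-1}(v_1,v_1)\,\dd\tau/\dd z$.
Therefore $\dd\tau/\dd z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThSym}\,(1)}]
The determining equation for a symmetry $\vph$ of Eq.~\eqref{mKdV} is
\begin{equation}\label{det}
(D_t-TD)\,\vph=\square(\tau),\qquad \tau=\ell_T\vph .
\end{equation}
It holds for the elements of $\gA$ and $\gI$. It also holds for
$\square(x+3tT)=xu_1+3tu_t+\Delta$, which is the scaling plus a shift.

Conversely, let $\vph$ be a symmetry. Then $\tau$ satisfies
Eq.~\eqref{lin}. By Lemma~\ref{Project} and Proposition~\ref{KdVSym}, we can
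subtract a combination of $\vph_k$ and $\square(x+3tT)$ from $\vph$ so that
$\tau=c\,(1+3tT_1)$. Write $\vph=3ct\,u_1+a\Delta+b$ with $b\perp\Delta$.
Since $(D_t-TD)u_1=\square(T_1)$, Eq.~\eqref{det} becomes
\[
(D_t-TD)(a\Delta+b)=-2c\,u_1 .
\]
By Lemma~\ref{Transport}, the function $a$ is free of all $z_k$, and
$\dd a/\dd t-T\,\dd a/\dd x=-2cz_1$. The coefficient of $z_2$ gives
$\dd a/\dd x=0$, and then the coefficient of $z_1$ gives $c=0$. Thus
$\ell_T\vph=0$ and the components of $\vph$ are invariants, that is,
$\vph\in\gI$.

The sum is direct because the functions $Bg_k$ and $B(x+3tT)$ are linearly
independent. The last of them depends on $t$, so the scaling is absent from
a $t$-independent symmetry.
\end{proof}

\begin{rem}\label{Solve}
Put $m=(\cD v,b)-\beta\cD a$. Then Eq.~\eqref{constraint} is equivalent to
\[
(\cD v,b)=\beta\cD a+m,\qquad (\cD^2v,b)=\cD m .
\]
Let $r\geq3$, and let $\cD v$ and $\cD^2v$ be linearly independent at the
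chosen point. Then $a$ and $m$ are arbitrary invariants, and $b$ is found
from two linear algebraic equations. For $r=2$ put $\rho=\cD v/\cD^2v$.
Where $\cD^2v\neq0$ and $1+\cD\rho\neq0$, the general solution is
$m=\cD n/(1+\cD\rho)$, $\beta a=\rho m-n$, with an arbitrary invariant $n$.
\end{rem}

\begin{example}
For $r=2$ and $v=w\,e_2$, the field
$\epsilon_2w\,\Delta+\beta(\log w_1-z)\,e_2$ belongs to $\gI$. For the
matrix of type $A_2$, it is the nonpolynomial symmetry found in \cite{K1}.
We see that it is not peculiar to that matrix.
\end{example}

\section{Conservation laws}
\begin{proof}[Proof of Theorem~\textup{\ref{ThSym}\,(2)}]
The densities $h_k$ and $xT+\frac32tT^2$ are conserved by the KdV equation.
For an invariant $F$ we have
\begin{equation}\label{dens}
X_{\square(g)}(e^zF)=D(g\,e^zF),
\end{equation}
so $e^zF$ is conserved as well.

Let $h$ be any conserved density and put $\gamma=\kappa^{-1}\bE_uh$. Then
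$\gamma$ satisfies the adjoint linearization of Eq.~\eqref{mKdV},
\begin{equation}\label{adj}
D_t\gamma=D\bigl(T\gamma+\square(\tau)\bigr),\qquad\tau=\square^*\gamma .
\end{equation}
This is also the linearization of the equation $p_t=D\square(T)$ for
$p=u_1$, and $\square^*$ is the linearization of $T$ with respect to $p$.
Hence $\tau$ satisfies Eq.~\eqref{lin}.

If a density depends on $u$ through $T$, then $\tau=-B\bE_Th$. So, by
Lemma~\ref{Project} and Proposition~\ref{KdVSym}, we can subtract a
combination of $h_k$ and $xT+\frac32tT^2$ and assume $\tau=c\,(1+3tT_1)$.
Write $\gamma=3ct\,u_2+e^z(a\Delta+b)$ with $b\perp\Delta$. Then
Eq.~\eqref{adj} becomes
\[
(D_t-TD)(a\Delta+b)=-2c\,e^{-z}u_2 .
\]
By Lemma~\ref{Transport}, the function $a$ is free of all $z_k$, and the
coefficient of $z_2$ gives $\beta\,\dd a/\dd x=-2ce^{-z}$. Hence $c=0$. Thus
$a$ and $b$ are invariants and $\square^*\gamma=0$.

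By the Helmholtz condition, the linearization of $e^zb$ with respect to $v$
is self-adjoint. It equals
$e^z\sum_k\bigl(\dd b/\dd(\cD^kv)\bigr)\,\cD^k$, and $\cD$ is skew-adjoint
for the measure $e^zdx$. Therefore $b$ satisfies the Helmholtz condition in
the variables $v,\cD v,\ldots$, with $\cD$ as the total derivative. The
variational complex over germs of smooth functions of these variables is
exact, since this algebra is closed under integration in each variable (see
\cite[Sec.~3]{BDK}). So $b$ is the variational gradient of some
$F(v,\cD v,\ldots)$.

Subtract $e^zF$ from $h$. This makes $b=0$, and it preserves the condition
$\square^*\gamma=0$ by \eqref{dens}. Now
$0=\square^*(e^za\Delta)=-\beta e^zDa$, so $a$ is constant. Hence $h$ equals
$\beta a\,e^z$ up to a total derivative.
\end{proof}

\specialsection*{\textbf{Chapter~2.} The maximal commutative extension}
Here we prove Theorem~\ref{ThMax} by induction on $r$. Taking $v^r$ as the
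independent variable embeds the $u$-independent part of $\gI$ into the
algebra of fields with $r-1$ components. The series $H^r_k$ is then mapped,
in a triangular way, to the hierarchy $\gA$ of the smaller system.

\section{The scalar case}
\begin{lemma}\label{Scalar}
Let $r=1$. A field $\vph(u_1,\ldots,u_N)$ that commutes with $\vph_1$
belongs to $\gA\oplus V$.
\end{lemma}

This is the classical description of the symmetries of the modified KdV
equation. We deduce it from Proposition~\ref{KdVSym}.

\begin{proof}
Here $z_t=-\beta(z_3-\frac12z_1^3)$. Write $\tau=\ell_T\vph$ in the
coordinates $z_1,T,T_1,\ldots$, and let $Q=e^z\,\dd/\dd z_1$ in these
coordinates. We have
\[
Q(Dz_1)=e^zz_1=D(Qz_1),\qquad Q(D_tz_1)=D(Te^z)=D_t(Qz_1),
\]
and $QT_k=0$. Thus $Q$ commutes with $D$ and $D_t$ on $z$-independent
functions, and $f=Q\tau$ satisfies Eq.~\eqref{lin}.

Return to the coordinates $z_k$ and write $f=e^zq(z_1,\ldots,z_M)$ with
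$M\geq1$. If $M\geq2$, the derivative of Eq.~\eqref{lin} with respect to
$z_{M+2}$ is $D(\dd f/\dd z_M)=0$. Because of the factor $e^z$, this gives
$\dd f/\dd z_M=0$. So we may take $M=1$, and then the same derivative is
$D(\dd f/\dd z_1)+f=0$. It splits into $q''=0$ and $(z_1q)'=0$, whence
$q=0$.

Thus $\tau$ is a function of the $T_k$ only, and $\tau=\sum c_kBg_k$. The
field $\psi=\vph-\sum c_k\vph_k$ satisfies $\ell_T\psi=0$, that is,
$D(e^{-z}D\psi)=0$. Since $D\psi$ is free of $z$, we get $D\psi=0$.
\end{proof}

\section{Lowering the number of components}
Let $r\geq2$. Put $e=e_r$, $\epsilon=\epsilon_r$, $w=v^r$, and
$V'=e^\perp$, so that $u=u'+we$. From now on a prime marks the objects
assigned to $V'$, such as $T'$, $\square'$, $B'$, and $\vph'_k$. The vector
$\Delta$ and the number $\beta$ are the same for $V$ and $V'$. Introduce
\[
\tilde D=w_1^{-1}D,\qquad \tilde u=u'-\Delta\log w_1,\qquad
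\tilde u_k=\tilde D^k\tilde u .
\]
By \eqref{Y}, we have $Y_gw=0$, $Y_g\tilde u=0$, and $[Y_g,\tilde D]=0$. The
functions $x,w_1,w_2,\ldots$ complete $w,\tilde u,\tilde u_1,\ldots$ to a
coordinate system. Further, $Y_gx=-g$, and $Y_gw_k$ equals $w_1D^kg$ plus
terms with lower derivatives of $g$ for $k\geq1$. Hence the invariants are
exactly the functions of $w,\tilde u,\tilde u_1,\ldots$

Let $\cF'$ be the algebra of functions of $u'_1,u'_2,\ldots$ For $f\in\cF'$
let $\tilde f$ be the result of the substitution $u'_k\mapsto\tilde u_k$.
The map $f\mapsto\tilde f$ takes $D$ to $\tilde D$ and identifies $\cF'$
with the algebra of invariants that do not depend on the undifferentiated
$u$. Substituting
\[
u'_1=w_1\tilde u_1+\Delta\,w_2/w_1,\qquad D^2=w_1^2\tilde D^2+w_2\tilde D,
\]
we obtain
\begin{gather}
T'=w_1^2\,\widetilde{T'}-\beta\{w,x\},\qquad\text{that is,}\quad
S^r=\widetilde{T'},\label{Schw}\\
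\ell_T(\tilde\xi+\tilde g\,e)=
w_1^2\,\bigl(\ell_{T'}\xi+\epsilon Dg\bigr)^{\sim}\label{cov}
\end{gather}
for all $\xi\in V'\otimes\cF'$ and $g\in\cF'$.

Let $\gI_0\subset\gI$ be the subalgebra of fields that do not depend on the
undifferentiated $u$. Each $\psi\in\gI_0$ is of the form
$\tilde\xi+\tilde g\,e$. We define
\[
\pi(\psi)=\xi-\square'(g)\in V'\otimes\cF' .
\]

\begin{lemma}\label{Embed}
The map $\pi$ is an injective homomorphism of Lie algebras.
\end{lemma}

\begin{proof}
The derivation $Z_\psi=X_\psi-\tilde g\tilde D$ annihilates $w$. It commutes
with $\tilde D$, because $[X_\psi,\tilde D]$ and $[\tilde g\tilde D,\tilde D]$
are both equal to $-(\tilde D\tilde g)\,\tilde D$. Also,
\[
Z_\psi\tilde u=\tilde\xi-\Delta\,\tilde D\tilde g-\tilde g\,\tilde u_1
=\widetilde{\pi(\psi)} .
\]
So, on the invariants, $Z_\psi$ is the evolutionary derivation with
generating section $\pi(\psi)$ and independent variable $w$.

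For $\psi,\chi\in\gI_0$, the derivations $Z_{[\psi,\chi]}$ and
$[Z_\psi,Z_\chi]$ both differ from $[X_\psi,X_\chi]$ by a multiple of
$\tilde D$. Both annihilate $w$, while $\tilde Dw=1$. Hence they coincide,
and $\pi$ is a homomorphism.

Suppose $\pi(\psi)=0$. Then $\xi=\square'(g)$, and \eqref{cov} gives
$(B'+\epsilon D)\,g=0$. If $g$ had order $N\geq1$ in $u'$, then the term
$-\beta D^3g$ would have order $N+3$, and all other terms would have lower
order. So $g$ is a constant and $gT'_1=0$. Thus $g=0$ and $\psi=0$.
\end{proof}

\begin{lemma}\label{Values}
We have $\gC\subset\gI_0$, and there are constants $c_k$ such that
\begin{gather*}
\pi(\eta)=\eta\quad(\eta\in V'),\qquad \pi(e)=-\vph'_0,\qquad
\pi(\nabla H^j_k)=\nabla H^j_k\quad(j<r),\\
\pi(\nabla H^r_k)=\vph'_k+\epsilon\,\vph'_{k+1}-c_k\vph'_0 .
\end{gather*}
\end{lemma}

\begin{proof}
The values on constant fields follow from the definition of $\pi$. Put
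$h'_k=h_k(T',DT',\ldots)$. By \eqref{Schw}, we have
$H^r_k=w_1\widetilde{h'_k}$. Therefore
$X_{\square(g)}H^r_k=D(gH^r_k)$, and $\nabla H^r_k\in\gI_0$ by
Lemma~\ref{HamInv}. The same identity holds for $H^j_k$, which is the
corresponding density for the space spanned by $\Delta,e_2,\ldots,e_j$.
Hence $\gC\subset\gI_0$.

Let $j<r$. The field $\nabla H^j_k$ takes values in $V'$, and its components
are invariants of $u'$. They are thus functions of the $\cD^lv^i$ with
$i<r$. The substitution $f\mapsto\tilde f$ does not change these functions,
since $\tilde z=z-\log w_1$ and $e^{-\tilde z}\tilde D=e^{-z}D$. This gives
the third formula.

Finally, write $\nabla H^r_k=\tilde\xi+\tilde g\,e$. Varying $u'$ in
$\int\widetilde{h'_k}\,dw$ with $w$ fixed, we find
$\xi=\nabla h'_k=\vph'_k$. By \eqref{cov},
\[
\epsilon\,Dg=-B'g'_k=-Dg'_{k+1},
\]
so $g=-\epsilon g'_{k+1}+c_k$. This gives the last formula.
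\end{proof}

\section{Commutativity and maximality}
\begin{proof}[Proof of Theorem~\textup{\ref{ThMax}}]
We begin with the statements about fields. A field that commutes with $V$
and with $\vph_0$ is free of $u$ and $x$. So the case $r=1$ is covered by
Lemma~\ref{Scalar}. Let $r\geq2$ and assume the statements for $V'$. The
substitution $f\mapsto\tilde f$ respects the domain, because
$\tilde v^j_1=v^j_1/w_1>0$.

By Lemma~\ref{Values}, the map $\pi$ takes the sequence
$e,\nabla H^r_0,\nabla H^r_1,\ldots$ to a basis of $\gA'$, since the
transition to $\vph'_0,\vph'_1,\ldots$ is triangular with diagonal entries
$\pm1$. It takes the remaining generators of $\gC$ to the generators of
$\gC'$. Therefore the generators of $\gC$ are linearly independent, and
\[
\pi(\gC)=\hat\gA' .
\]
As $\hat\gA'$ is commutative, Lemma~\ref{Embed} shows that $\gC$ is
commutative. We also have $\gC\subset\gI$, $[\gA,\gI]=0$, and
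$\gA\cap\gI=0$. So $\hat\gA=\gA\oplus\gC$ is commutative.

Now let $\vph$ commute with the fields listed in part~(2). By
Theorem~\ref{ThSym}, after subtracting an element of $\gA$ we obtain a field
$\psi\in\gI_0$ that commutes with $V$ and with all $\nabla H^j_0$. Then
$\pi(\psi)$ commutes with their images. By Lemma~\ref{Values}, these images
span the same space as
\[
V',\quad\vph'_0,\quad\vph'_1,\quad\nabla H^2_0,\ \ldots,\ \nabla H^{r-1}_0 .
\]
By the inductive assumption, $\pi(\psi)\in\hat\gA'=\pi(\gC)$. Since $\pi$ is
injective, $\psi\in\gC$.

It remains to check that the Hamiltonians are in involution. Let $f$ and $h$
be two of them. Their fields commute, so $(\nabla f,D\nabla h)$ has zero
gradient on the convex domain $v^j_1>0$. It is therefore a constant plus the
total derivative of a function of $u_1,u_2,\ldots$ Evaluating at a point
where $u_2=u_3=\cdots=0$, we see that the constant is zero.
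\end{proof}

\begin{example}
Up to total derivatives, the first new Hamiltonians are
\[
H^j_0=\frac{T^{(j-1)}}{v^j_1}+\frac{\beta\,(v^j_2)^2}{2\,(v^j_1)^3}.
\]
For $r=2$ and $w=v^2$, the flow of $H^2_0$ is
\[
z_s=\frac{z_1}{w_1}-\frac{w_2}{w_1^2},\qquad
w_s=-\frac{\epsilon_2\beta}{w_1^2}
\Bigl(\tfrac12z_1^2-z_2+\{w,x\}\Bigr).
\]
It leaves $T$ unchanged and commutes with every flow in $\gA$.
\end{example}

\specialsection*{\textbf{Chapter~3.} Consequences for the Toda equations}
In this last chapter we prove Theorem~\ref{ThToda} and discuss the second
Hamiltonian structure of $\gA$. We consider the symmetries that involve only
$x$-derivatives; those with $y$-derivatives are their mirror images.

\section{Everywhere smooth symmetries}
\begin{proof}[Proof of Theorem~\textup{\ref{ThToda}\,(1)}]
By Theorem~\ref{ThSym}, near each point $\vph=\sum c_k\vph_k+\psi$ with
$\psi\in\gI$. The coefficients $c_k$ are locally constant, so the
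decomposition is global. Each component $f$ of $\psi$ is an invariant that
is free of $u$. The conditions $Y_1f=0$ and $Y_xf=0$ give
\[
\dd f/\dd x=0,\qquad\sum\nolimits_{k\geq1}k\,u_k\cdot\dd f/\dd u_k=0 .
\]
Thus $f$ is constant along the curves $(\lambda u_1,\lambda^2u_2,\ldots)$,
$\lambda>0$. By continuity at the origin, $\psi$ is a constant vector. Such
a vector is a symmetry of $u_{xy}=\exp(Ku)$ only if $K\psi=0$, whence
$\psi=0$.
\end{proof}

The paper \cite{K1} asks how $\gA$ is related to the Drinfel'd--Sokolov
hierarchies. It follows that none of their polynomial flows in the symmetry
algebra of the Toda equations commutes with $\vph_1$, unless it already
belongs to $\gA$.

\section{A second series of Noether symmetries for the root system $A_2$}
Here $\kappa=K$, $\Delta={}^t(1,1)$, and $\beta=2$. Write
$L=L^{1}L^{2}L^{3}$ with $L^i=D+q^i$. The map $u_1\mapsto(q^1,q^2,q^3)$ is
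an isometry of $V$ onto the Euclidean plane $\sum q^i=0$. The coefficients
of $L$ are integrals of the Toda equations, and $\nabla h$ is a Noether
symmetry whenever $h$ is a function of the integrals (\cite{K1,KL}).

We use pseudodifferential operators, with $\Tr=\int\res\,dx$ and with $P_+$
denoting the differential part of $P$. For an operator $U$ define $f^i$ by
$\Tr(U\delta L)=\sum_i\int f^i\delta q^i\,dx$. Explicitly,
\[
f^1=\res(L^2L^3U),\qquad f^2=\res(L^3UL^1),\qquad f^3=\res(UL^1L^2).
\]
Let $\bar f^i$ correspond to a second operator $\bar U$. The
Kupershmidt--Wilson identities (\cite{KW}) are
\begin{equation}\label{KWid}
\begin{aligned}
\sum\nolimits_iDf^i&=\res[L,U],\\
\sum\nolimits_i\int f^iD\bar f^i\,dx&=
\Tr\bigl((LU)_+L\bar U-(UL)_+\bar UL\bigr).
\end{aligned}
\end{equation}
They are telescopic sums of the relations $\res[L^i,P]=D(\res P)$ and
$(L^iP)_+L^i-L^i(PL^i)_+=-D(\res P)$, which hold for any $P$.

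\begin{proof}[Proof of Theorem~\textup{\ref{ThToda}\,(2)}]
Put $\cL=W^{-1}C$, and let $R=W^{-1/3}D+\cdots$ be its cube root, so that
$G_k=\res R^k$. The coefficients of $R$ are functions of the integrals.
Hence the $\nabla G_k$ are Noether symmetries.

\emph{Conformal invariance.} We have
$X_{\square(g)}q^i=D(gq^i+\lambda_ig_x)$, where $\lambda_i=i-2$. Therefore
\[
X_{\square(g)}L^i=\bigl(gD+(1-\lambda_i)g_x\bigr)L^i
-L^i(gD-\lambda_ig_x),
\]
and multiplying the three factors we obtain
\[
X_{\square(g)}L=(gD+2g_x)\,L-L\,(gD-g_x).
\]
This rule commutes with taking the adjoint, so it holds separately for the
skew-adjoint part $C$ and the self-adjoint part $W$ of $L$. Hence
$X_{\square(g)}\cL=[gD-g_x,\cL]$, and the same is true for $R^k$. The
residue of a commutator is a total derivative. By Lemma~\ref{HamInv},
$\nabla G_k\in\gI$. Thus $\nabla G_k$ commutes with $\gA$ and with all
$\square(g(x))$.

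\emph{Involutivity.} From $\cL^*=-W\cL W^{-1}$ we get $R^*=-WRW^{-1}$. Since
$k$ is odd, the operator $M=R^{k-3}W^{-1}$ is self-adjoint and $\cL M$ is
skew-adjoint. Now $\delta\cL=W^{-1}(\delta C-\delta W\cL)$, so
\[
\delta\Tr R^k=\tfrac k3\,\Tr\bigl(M\,\delta C-\cL M\,\delta W\bigr).
\]
Recall that $\Tr P^*=-\Tr P$. Hence the product of two self-adjoint
operators, or of two skew-adjoint ones, has zero trace. In particular,
$\Tr(M\delta W)=\Tr(\cL M\delta C)=0$. Consequently,
\[
\delta\Tr R^k=\Tr(U_k\,\delta L),\qquad
U_k=\tfrac k3\,(1-\cL)R^{k-3}W^{-1}.
\]
Put $P_k=\frac k3(1-\cL^2)R^{k-3}$. Since $L=W(1+\cL)$, we have
\[
U_kL=P_k,\qquad LU_k=WP_kW^{-1}.
\]
Conjugation by a function preserves the residue and commutes with taking the
differential part. So both right-hand sides in \eqref{KWid} vanish for
$U=U_k$ and $\bar U=U_l$. By the first identity, the vector $(Df^i)$ lies in
the plane $\sum q^i=0$, and so it represents $D\nabla G_k$. The same holds
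for $(D\bar f^i)$ and $G_l$. The second identity then reads
$\{G_k,G_l\}=0$.

\emph{Independence.} At the points where $u_2=u_3=\cdots=0$ we have
\[
G_k=\binom{k/3}{(k+1)/2}(-T)^{(k+1)/2}\,W^{-k/3},
\]
and $\nabla G_k$ is the ordinary gradient of this function of $u_1$. The
binomial coefficient is nonzero because $k/3$ is not an integer. The
functions $T=\frac12\sum(q^i)^2$ and $W=q^1q^2q^3$ are independent. Hence
the $\nabla G_k$ are linearly independent. They remain so modulo $\gA$,
since $\gA\cap\gI=0$.
\end{proof}

\begin{rem}
The first density is $G_{-1}=W^{1/3}$. In the variable $\int W^{1/3}dx$, the
operator $\cL$ is conjugate to the Lax operator of the Kaup--Kupershmidt
equation. The densities $G_k$ themselves are therefore classical. For
constant $T$ they give the local conserved quantities of the
Degasperis--Procesi equation (\cite{DHH}). The Kaup--Kupershmidt flows also
arise by restricting the Boussinesq hierarchy to $W=0$ (\cite{CIM}). The
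point of Theorem~\ref{ThToda}\,(2) is that the $G_k$ are in involution for
the bracket of the Toda equations with both $T$ and $W$ free.
\end{rem}

\section{The second Hamiltonian structure}\label{SecBiHam}
After covectors are identified with vectors by means of $\kappa$, the two
operators of \cite{K1} are $A_1=D^{-1}$ and
$A_2=\square\circ D^{-1}\circ\square^*$. They generate $\gA$: for
$\gamma_k=\kappa^{-1}\bE_uh_k=-D\vph_k$ we have
$\vph_{k+1}=-A_1\gamma_{k+1}=-A_2\gamma_k$. A formal argument for the Jacobi
identity for $A_2$ is indicated in \cite{K2}, where it is noted to be
rigorous for differential operators only. We give a direct verification.

\begin{prop}\label{BiHam}
For any nondegenerate symmetrizable $K$, every linear combination $A$ of
$A_1$ and $A_2$ is a Hamiltonian operator.
\end{prop}

\begin{proof}
Take $D^{-1}=\frac12\bigl(\int_{-\infty}^x-\int_x^\infty\bigr)$. Then $A$ is
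skew-adjoint. Let $\dot A[\zeta]$ be the derivative of $A$ in the direction
$\zeta$. The Jacobi identity means (\cite{FF}) that the cyclic sum of
$\int(\xi_1,\dot A[A\xi_2]\,\xi_3)\,dx$ vanishes for compactly supported
$V$-valued functions $\xi_1,\xi_2,\xi_3$. Put
$\eta_i=D^{-1}\square^*\xi_i$. We have $\dot A_1=0$ and
\[
\int(\xi_1,\dot A_2[\zeta]\,\xi_3)\,dx
=\int(D\zeta,\ \eta_3\xi_1-\eta_1\xi_3)\,dx .
\]
For $\zeta=A_1\xi_2$ the integrand is
$\eta_3(\xi_1,\xi_2)-\eta_1(\xi_2,\xi_3)$, and its cyclic sum is zero. For
$\zeta=A_2\xi_2=\square(\eta_2)$, the coefficient of $\xi_1$ in the cyclic
sum is
\[
\eta_3\,D\square(\eta_2)-\eta_2\,D\square(\eta_3)
=\square(\eta_3D\eta_2-\eta_2D\eta_3).
\]
Integrating by parts, we obtain the cyclic sum of
$\int(\eta_3D\eta_2-\eta_2D\eta_3)\,D\eta_1\,dx$. Its integrand is a
determinant with two equal rows.
\end{proof}

\section*{\textbf{Final remarks}}
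\subsubsection*{1.}
The assumption $\beta\neq0$ is needed. For $\beta=0$ the KdV equation
becomes $T_t=3TT_1$. Then $\square(f(T))$ commutes with $\gA$ for every
function $f$, and Theorem~\ref{ThToda}\,(1) fails. We have not described the
centralizer in that case.

\subsubsection*{2.}
Maximality in Theorem~\ref{ThMax} is a statement about local fields. We make
no claim on action--angle variables for particular boundary conditions.

\subsubsection*{3.}
By Theorem~\ref{ThToda}\,(1), any extension of $\gA$ by symmetries
$\vph(x,u_1,\ldots)$ of the Toda equations has singularities. We have not
proved that the extension found for $A_2$ is maximal, and we do not know
whether infinite extensions exist for other simple Lie algebras of rank at
least two. The proof for $A_2$ uses the fact that the self-adjoint part of
$L$ is a function, which is no longer so for operators of higher order.

\end{document}
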